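\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\D}{\mathrm{d}}
\newcommand{\dG}{\mathrm{d}\Gamma}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\jb}[1]{\langle #1\rangle}

\title{A short derivation of the effective pair interaction\\
between impurities in a dense Fermi gas}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Mitrouskas and Pickl showed that finitely many impurities in a dense ideal Fermi
gas in dimension $d=2,3$ decouple from the gas and move under an induced pair
potential. We give a short proof of this theorem. We replace the Fermi sea by a
single Slater determinant that depends on the positions of the impurities. The
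Hamiltonian acts on this state by an exact formula with three error terms, all
controlled by one Hilbert--Schmidt bound. Coulomb singularities are allowed, and
the factor $(\ln k_F)^3$ in the error improves to $(\ln k_F)^{(d-1)/2}$. We also
correct two numerical factors in the effective Hamiltonian.
\end{abstract}

\section{Introduction and Main Result}

A particle placed in a Fermi gas polarizes the gas around it, and a second
particle feels this polarization as a force. Forces of this kind have been
measured in mixtures of ultracold atoms \cite{DeSalvo}. When the gas is dense, the
fermions respond much faster than the impurities move. One then expects a closed
Schr\"odinger equation for the impurities, in which the gas appears only through a
pair potential.

Jeblick, Mitrouskas, Petrat and Pickl \cite{JMPP} proved the decoupling of one
impurity in two dimensions, and two impurities were treated in \cite{JMP}.
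Mitrouskas and Pickl \cite[Theorem 1.2]{MP} derived the effective dynamics for any
number of impurities, in two and three dimensions, and for potentials with a
Coulomb singularity. Later work on a torus of fixed size concerns stronger
couplings on short time scales \cite{HP} and the low-lying spectrum of Bose--Fermi
mixtures \cite{CMMP}. The only proof of the theorem of \cite{MP} that we know is
the original one. It integrates by parts twice in Duhamel's formula, sorts the
result into eleven contributions with up to three particle-hole pairs, and bounds
these by Wick's rule and nine momentum sums.

This note gives a different proof, with the following features. (i) One algebraic
identity replaces the expansion, and no Wick contractions are computed. (ii) Only
two momentum sums occur, and one change of variables bounds both. (iii) The error
contains a smaller power of $\ln k_F$. No estimate from \cite{MP} is used. The
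statement printed in \cite{MP} contains two slips of normalization and leaves a
Riemann integrability assumption implicit. We prove the theorem with these points
corrected, and Proposition \ref{prop} shows that it fails without the corrections.

Sections \ref{sec:model} and \ref{sec:eff} describe the two models, and Section
\ref{sec:main} contains the results. The proofs are in Section \ref{sec:proofs}
and Appendix A.

\subsection{The model}\label{sec:model}

Let $d\in\{2,3\}$, $L\ge1$, $\Lambda=\mathbb R^d/(L\mathbb Z)^d$ and
$\Lambda^*=(2\pi/L)\mathbb Z^d$. We represent points $y\in\Lambda$ in
$[-L/2,L/2)^d$, so that $|y|$ is the periodic distance to the origin, and we write
$\jb p=(1+p^2)^{1/2}$. Given a Fermi momentum $k_F\ge2$, put
\[
B_F=\{k\in\Lambda^*:|k|\le k_F\},\qquad N=|B_F|,\qquad
\Omega_0=\bigwedge_{k\in B_F}\varphi_k,\qquad \varphi_k(x)=L^{-d/2}e^{ikx}.
\]
The Fermi sea $\Omega_0$ is a unit vector in
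$\mathscr H_N^-=\bigwedge^NL^2(\Lambda)$. The impurities have coordinates
$Y=(y_1,\dots,y_n)$ and state space $\mathscr H_n=L^2(\Lambda^n)$. On
$\mathscr H_n\otimes\mathscr H_N^-=L^2(\Lambda^n;\mathscr H_N^-)$ we consider
\begin{equation}\label{H}
H=h_n^0+\sum_{j=1}^N\big(-\Delta_{x_j}+V(x_j)\big),
\end{equation}
where
\[
h_n^0=-\Delta_Y+\sum_{i<j}w(y_i-y_j),\qquad
V(x)=\lambda\sum_{i=1}^nv_L(y_i-x),\qquad \lambda^2=k_F^{2-d}.
\]
The assumptions on the potentials are those of \cite{MP}.
\begin{itemize}
\item[(A$w$)] $w$ is real and even, and $w^2\le c(1-\Delta)$ on $L^2(\Lambda)$ for
some $c\in[0,1)$.
\item[(A$v_L$)] $v_L(x)=L^{-d}\sum_{p\in\Lambda^*}\widehat v_\infty(p)e^{ipx}$,
where $\widehat v_\infty:\mathbb R^d\to\mathbb R$ is radial, does not depend on
$L$, and satisfies $|\widehat v_\infty(p)|\le(p^2+R)^{-1}$ for some $R>0$.
\end{itemize}
Multiplication by either potential is bounded from $H^1$ to $L^2$ (for $v_L$ see
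Lemma \ref{lem:hardy}). By the Kato--Rellich theorem, $h_n^0$ and $H$ are
self-adjoint on the domains of the respective Laplacians. We study
\[
\Psi(t)=e^{-iHt}\,\xi_0\otimes\Omega_0,\qquad \xi_0\in\mathscr H_n .
\]

\subsection{Effective $n$-body model}\label{sec:eff}

Let $T_F=(\Lambda^*\setminus B_F)\times B_F$ be the set of particle-hole momenta.
As in \cite{MP}, we use the energy shift and the energy denominator
\begin{equation}\label{E}
E=\sum_{k\in B_F}k^2+n\lambda\,\widehat v_\infty(0)\frac N{L^d},\qquad
\omega(l,k)=l^2-k^2+(l-k)^2+1 .
\end{equation}
Note that $\omega(l,k)\ge\jb{l-k}^2$ when $|k|\le k_F<|l|$. The induced potential
in finite and in infinite volume is
\begin{align}
W_{k_F,L}(y)&=L^{-2d}\sum_{(l,k)\in T_F}
\frac{|\widehat v_\infty(l-k)|^2}{\omega(l,k)}\,e^{i(l-k)y},\label{WL}\\
W_{k_F}(|y|)&=(2\pi)^{-2d}\int_{|k|\le k_F}\D k\int_{|l|>k_F}\D l\;
\frac{|\widehat v_\infty(l-k)|^2}{\omega(l,k)}\,e^{i(l-k)y}.\label{W}
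\end{align}
By the symmetry $(l,k)\mapsto(-l,-k)$, the exponentials may be replaced by
cosines. The effective Hamiltonian is
\begin{equation}\label{hn}
\boxed{\quad h_n=h_n^0-2\lambda^2\sum_{i<j}W_{k_F}(|y_i-y_j|)
-n\lambda^2W_{k_F}(0),\quad}
\end{equation}
and its finite-volume version is
\begin{equation}\label{hnL}
h_{n,L}=h_n^0-\lambda^2\sum_{i,j=1}^nW_{k_F,L}(y_i-y_j).
\end{equation}
The two agree in the large-volume limit if $\widehat v_\infty$ is locally Riemann
integrable, that is, continuous almost everywhere.

\begin{lemma}\label{lem:limit}
Assume \textnormal{(A$v_L$)} and let $\widehat v_\infty$ be locally Riemann
integrable. Then, for fixed $k_F$,
\[
\lim_{L\to\infty}\,\sup_{y\in\Lambda}\big|W_{k_F,L}(y)-W_{k_F}(|y|)\big|=0 .
\]
\end{lemma}

\subsection{Main results}\label{sec:main}

\begin{theorem}\label{thm}
Let $d\in\{2,3\}$ and $n\ge1$, and assume \textnormal{(A$w$)} and
\textnormal{(A$v_L$)}. Let $\xi_0\in\mathscr H_n$, which may depend on $k_F$ and
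$L$, satisfy $\|\xi_0\|=1$ and
$q_{\xi_0}:=\sup_{k_F,L}\|\nabla_Y\xi_0\|^2<\infty$. There is a constant
$C=C(n,R,q_{\xi_0})$ such that, for all $k_F\ge2$ and $t\in\mathbb R$,
\begin{equation}\label{main}
\boxed{\quad\limsup_{L\to\infty}
\big\|\Psi(t)-e^{-ih_{n,L}t}\xi_0\otimes e^{-iEt}\Omega_0\big\|
\le C\,\frac{(1+|t|)(\ln k_F)^{(d-1)/2}}{\sqrt{k_F}}.\quad}
\end{equation}
If $\widehat v_\infty$ is locally Riemann integrable, the same bound holds with
$h_n$ in place of $h_{n,L}$.
\end{theorem}

\noindent\textbf{Remarks.} 1.1. The bound in \cite[Theorem 1.2]{MP} has the factor
$(\ln k_F)^3$ and therefore follows from ours. We do not discuss the estimates for
other couplings and for $d=1$ in \cite[Remark 1.2]{MP}.
\medskip

\noindent 1.2. The effective Hamiltonian printed in \cite{MP} is, in our notation,
\[
\widetilde h_n=h_n^0-\beta\lambda^2\sum_{i<j}W_{k_F}(|y_i-y_j|)
-n\beta\lambda^2W_{k_F}(0),
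\]
with $\beta=\pi^2$ for $d=2$ and $\beta=(4\pi/3)^2$ for $d=3$. The proof given
there, in the treatment of the term $\Phi_{30}$, requires the large-volume limit
of \eqref{hnL}. This limit is \eqref{hn}, because $L^{-d}\sum_k$ tends to
$(2\pi)^{-d}\int\D k$ and each pair $i<j$ occurs twice in $\sum_{i,j}$.
\medskip

\noindent 1.3. The convergence of Riemann sums is used in the same step of
\cite{MP}, although no regularity of $\widehat v_\infty$ is listed among the
hypotheses. The bound \eqref{main} itself needs none.
\medskip

The next statement plays no part in the proof of Theorem \ref{thm}. It shows that
the points raised in the last two remarks cannot be ignored.

\begin{proposition}\label{prop}
In the setting of Theorem \ref{thm}, let $n=2$,
$\widehat v_\infty(p)=\jb p^{-2}$ and $h'\in\{\widetilde h_2,h_2^0\}$. There are
$c_0,t_0>0$ such that, for $0\le t\le t_0$,
\[
\liminf_{k_F\to\infty}\,\liminf_{L\to\infty}
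\big\|\Psi(t)-e^{-ih't}\xi_0\otimes e^{-iEt}\Omega_0\big\|\ge c_0t .
\]
\end{proposition}

The case $h'=\widetilde h_2$ rules out the printed normalization. To use the case
$h'=h_2^0$, multiply $\jb p^{-2}$ by the indicator function of the null set
$\{p:p^2\in\mathbb Q\}$. This leaves $H$ unchanged for $L\in2\pi\mathbb N$ but
makes \eqref{W} vanish. So (A$v_L$) alone does not imply the assertion about $h_n$.

Let us explain the idea of the proof of Theorem \ref{thm}. For each configuration
$Y$, first-order perturbation theory changes the orbital $\varphi_k$ into
$(1+X)\varphi_k$, where $X=X(Y)$ maps occupied modes to empty ones. We compare
$\Psi(t)$ with states of the form
\[
\xi(Y)\bigwedge_{k\in B_F}(1+X)\varphi_k=\xi(Y)\,e^{\dG(X)}\Omega_0 .
\]
If one keeps only $1+\dG(X)$ from the exponential, the interaction creates a
second pair and the resulting error is not small. This is what forces the second
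expansion in \cite{MP}. With the full exponential that term is absent. Indeed, a
one-body operator applied to a Slater determinant changes one orbital at a time,
and since $X^2=0$ the change can be computed exactly from $(1+X)^{-1}=1-X$.

The ingredients have well-known sources. This parametrization of Slater
determinants is due to Thouless \cite{Thouless}, and conjugation by a non-unitary
exponential of excitation operators is the basis of the coupled cluster method
\cite{CK}. Attaching a state of the fast system to each slow configuration is the
Born--Oppenheimer idea; see \cite{Teufel}. The vector $\dG(X)\Omega_0$, including
the choice of $\omega$, is the first boundary term in \cite{MP}, and a first-order
trial state of this type is used in \cite{CMMP}. Unitary exponentials of almost
bosonic pair operators were applied to one impurity in \cite{HP}. Our contribution
is the observation that the Thouless form reduces the theorem to a one-body
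estimate.

\section{Proofs}\label{sec:proofs}

We write $a\lesssim b$ if $a\le Cb$ with $C$ depending only on $n$ and $R$, and we
set
\[
\varepsilon=(\ln k_F)^{(d-1)/2}k_F^{-1/2}\le1 .
\]

\subsection{Second quantization}

Let $P$ be the orthogonal projection in $L^2(\Lambda)$ onto the span of
$\{\varphi_k:k\in B_F\}$, and let $Q=1-P$. For a one-body operator $A$ we write
$A_{lk}=\langle\varphi_l,A\varphi_k\rangle$ and $\dG(A)=\sum_{j=1}^NA_j$, where
$A_j$ acts on the $j$th fermion. If the domain of $A$ contains the plane waves,
antisymmetry gives
\begin{equation}\label{sea}
\dG(A)\Omega_0=\Tr(PAP)\,\Omega_0+\dG(QAP)\Omega_0 .
\end{equation}
We denote by $a^*(f)$ and $a(f)$ the fermionic creation and annihilation
operators, which have norm $\|f\|$, and put $a_k=a(\varphi_k)$. A vector has
\emph{at most $m$ holes} if it lies in the spectral subspace
$\sum_{k\in B_F}a_ka_k^*\le m$. The following bounds in terms of the
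Hilbert--Schmidt norm are standard.

\begin{lemma}\label{lem:pairs}
Let $A=QAP$, and let $\psi\in\mathscr H_N^-$ have at most $m$ holes. Then
$\dG(A)\psi$ has at most $m+1$ holes, and
\begin{equation}\label{pair}
\|\dG(A)\psi\|\le\sqrt{m+1}\,\|A\|_\HS\|\psi\| .
\end{equation}
If $m\le2$ and $\|A\|_\HS\lesssim1$, then
\begin{equation}\label{exp}
\|(e^{\dG(A)}-1)\psi\|\lesssim\|A\|_\HS\|\psi\| .
\end{equation}
\end{lemma}

\begin{proof}
We have $\dG(A)=-\sum_{k\in B_F}a_k\,a^*(A\varphi_k)$, and each summand adds one
hole. For $\chi=\dG(A)\psi$, the Cauchy--Schwarz inequality gives
\[
\|\chi\|^2\le\sum_{k\in B_F}\|a_k^*\chi\|\,\|A\varphi_k\|\,\|\psi\|
\le\sqrt{m+1}\,\|\chi\|\,\|A\|_\HS\|\psi\| .
\]
For $m\le2$, iteration yields
$\|\dG(A)^j\psi\|\le(3^jj!)^{1/2}\|A\|_\HS^j\|\psi\|$. Dividing by $j!$ and
summing over $j\ge1$ proves \eqref{exp}.
\end{proof}

\subsection{Preliminary bounds}

We need two momentum sums and a periodic form of Hardy's inequality. Both lemmas
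are proved in Appendix A.

\begin{lemma}\label{lem:sums}
For every $k_F\ge2$ and all sufficiently large $L$,
\begin{equation}\label{sums}
\frac{\lambda^2}{L^{2d}}\sum_{(l,k)\in T_F}\frac{1}{\jb{l-k}^4\,\omega(l,k)}
\lesssim1,\qquad
\frac{\lambda^2}{L^{2d}}\sum_{(l,k)\in T_F}\frac{1}{\jb{l-k}^2\,\omega(l,k)^2}
\lesssim\varepsilon^2 .
\end{equation}
\end{lemma}

\begin{lemma}\label{lem:hardy}
For $L\ge1$, $k\in\Lambda^*$ and $f=\sum_qf_q\varphi_q\in H^1(\Lambda)$,
\[
\|v_Lf\|^2\lesssim\sum_{q\in\Lambda^*}\jb{q-k}^2|f_q|^2 .
\]
\end{lemma}

The right side is unchanged by translations of $f$, and $|\lambda|\le1$. Hence
Lemma \ref{lem:hardy} also holds with $V$ in place of $v_L$, uniformly in $Y$.

\subsection{Proof of Theorem \ref{thm}}

Fix $k_F$, and let $L$ be so large that \eqref{sums} holds. We write
$\partial_\alpha$, $1\le\alpha\le nd$, for the partial derivatives in $Y$, and
$K=-\Delta_x$ for the kinetic energy of one fermion.

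\paragraph{The dressed Fermi sea.}
The potential has matrix elements
\[
V_{lk}=\lambda L^{-d}\,\widehat v_\infty(l-k)\sum_{i=1}^ne^{-i(l-k)y_i}.
\]
Define the $Y$-dependent operator $X=QXP$ by
\[
X_{lk}=-\frac{V_{lk}}{\omega(l,k)},\qquad(l,k)\in T_F .
\]
Since $-\Delta_YV_{lk}=(l-k)^2V_{lk}$, the definitions \eqref{E} and \eqref{WL} give
\begin{gather}
[K,X]-\Delta_YX+X=-QVP,\label{Xeq}\\
\Tr(PVX)=-\sum_{(l,k)\in T_F}\frac{|V_{lk}|^2}{\omega(l,k)}
=-\lambda^2\sum_{i,j=1}^nW_{k_F,L}(y_i-y_j).\label{trace}
\end{gather}
As $X^2=0$, we have $e^{\pm X}=1\pm X$. Set
\[
G=(1+X)^{\otimes N}=e^{\dG(X)},\qquad (J\xi)(Y)=\xi(Y)\,G(Y)\Omega_0 .
\]
For fixed $k_F$ and $L$, the $Y$-derivatives of $X_{lk}$ of order $m$ are
$O(\jb l^{m-4})$, and $\jb l^{-2}$ is square summable. Thus $Y\mapsto X\varphi_k$
is $C^2$ with values in $L^2(\Lambda)$ and continuous with values in
$H^2(\Lambda)$. It follows that $J$ maps $H^2(\Lambda^n)$ boundedly into the
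domain of $H$, which justifies the computations below.

\paragraph{Action of the Hamiltonian.}
Applying $K+V$ to one orbital at a time, we find
\[
\dG(K+V)\,G\Omega_0=G\,\dG(A)\Omega_0,\qquad A=(1-X)(K+V)(1+X).
\]
Because $K$ commutes with $P$ and $X=QXP$,
\begin{align*}
PAP&=P(K+V)P+PVX,\\
QAP&=[K,X]+QVP+(Q-X)VX-XVP .
\end{align*}
Since $\Tr(P(K+V)P)=E$, formula \eqref{sea} yields
\begin{equation}\label{fermions}
\big(\dG(K+V)-E\big)G\Omega_0=G\big(\Tr(PVX)+\dG(QAP)\big)\Omega_0 .
\end{equation}
Next, $X\partial_\alpha X=0$ implies $\partial_\alpha G=G\,\dG(\partial_\alpha X)$.
Hence, for $\xi\in H^2(\Lambda^n)$,
\begin{equation}\label{impurities}
(h_n^0J-Jh_n^0)\xi=-G\Big(\xi\,\dG(\Delta_YX)
+2\sum_\alpha(\partial_\alpha\xi)\,\dG(\partial_\alpha X)
+\xi\sum_\alpha\dG(\partial_\alpha X)^2\Big)\Omega_0 .
\end{equation}
Multiply \eqref{fermions} by $\xi$ and add \eqref{impurities}. By \eqref{trace},
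the trace turns $h_n^0$ into $h_{n,L}$. By \eqref{Xeq}, the operator
$Z=QAP-\Delta_YX$ equals
\begin{equation}\label{Z}
Z=-X+(Q-X)VX-XVP .
\end{equation}
We obtain the exact identity
\begin{equation}\label{identity}
\boxed{\;\big((H-E)J-Jh_{n,L}\big)\xi=G\Big(\xi\,\dG(Z)
-2\sum_\alpha(\partial_\alpha\xi)\,\dG(\partial_\alpha X)
-\xi\sum_\alpha\dG(\partial_\alpha X)^2\Big)\Omega_0 .\;}
\end{equation}

\paragraph{Estimates for the error terms.}
By (A$v_L$),
\[
\jb{l-k}|X_{lk}|+|\partial_\alpha X_{lk}|
\lesssim\frac{|\lambda|L^{-d}}{\jb{l-k}\,\omega(l,k)} .
\]
The second bound in \eqref{sums} therefore gives, uniformly in $Y$,
\begin{equation}\label{HS}
\|X\|_\HS^2\le\sum_{(l,k)\in T_F}\jb{l-k}^2|X_{lk}|^2\lesssim\varepsilon^2,
\qquad\|\partial_\alpha X\|_\HS^2\lesssim\varepsilon^2 .
\end{equation}
Apply Lemma \ref{lem:hardy} to $X\varphi_k$ with the weight centered at $k$, and
to $X^*\varphi_l$ with the weight centered at $l$. Summing over $k$ and over $l$,
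respectively, we get
\[
\|VX\|_\HS^2+\|VX^*\|_\HS^2
\lesssim\sum_{(l,k)\in T_F}\jb{l-k}^2|X_{lk}|^2\lesssim\varepsilon^2 .
\]
Since $(XVP)^*=PVX^*$, it follows from \eqref{Z} that
$\|Z\|_\HS\lesssim\varepsilon$.

Lemma \ref{lem:pairs} applies to $X$, $\partial_\alpha X$ and $Z$. For each $Y$,
the vector on which $G$ acts in \eqref{identity} has at most two holes, and by
\eqref{pair} its norm is $\lesssim\varepsilon(|\xi(Y)|+|\nabla_Y\xi(Y)|)$. By
\eqref{exp}, applying $G$ increases this norm by at most a constant factor, and
also $\|(G-1)\Omega_0\|\lesssim\varepsilon$. Integration over $Y$ gives
\begin{equation}\label{intertwine}
\big\|\big((H-E)J-Jh_{n,L}\big)\xi\big\|\lesssim\varepsilon\|\xi\|_{H^1},\qquad
\|J\xi-\xi\otimes\Omega_0\|\lesssim\varepsilon\|\xi\| .
\end{equation}

\paragraph{Conclusion.}
Let $\xi(s)=e^{-ih_{n,L}s}\xi_0$, and suppose first that $\xi_0\in H^2(\Lambda^n)$.
The first bound in \eqref{sums} shows that $\lambda^2|W_{k_F,L}|\lesssim1$. With
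(A$w$), this gives $\|(h_{n,L}+\Delta_Y)\xi\|\lesssim\|\xi\|_{H^1}$, and hence
\[
\big|\langle\xi,h_{n,L}\xi\rangle-\|\nabla_Y\xi\|^2\big|
\le\tfrac12\|\nabla_Y\xi\|^2+C(n,R)\|\xi\|^2 .
\]
Conservation of energy and norm implies
$\|\xi(s)\|_{H^1}\lesssim\|\xi_0\|_{H^1}$ for all $s$. Duhamel's formula reads
\[
e^{-i(H-E)t}J\xi_0-J\xi(t)
=-i\int_0^t\D s\;e^{-i(H-E)(t-s)}\big((H-E)J-Jh_{n,L}\big)\xi(s).
\]
We bound the integrand by the first estimate in \eqref{intertwine} and remove $J$
at times $0$ and $t$ by the second. The result is
\[
\big\|e^{-i(H-E)t}\xi_0\otimes\Omega_0-\xi(t)\otimes\Omega_0\big\|
\lesssim\varepsilon\big(\|\xi_0\|+|t|\,\|\xi_0\|_{H^1}\big).
\]
This extends to $\xi_0\in H^1(\Lambda^n)$ by density and proves \eqref{main}.
Finally,
\[
\|e^{-ih_nt}-e^{-ih_{n,L}t}\|\le|t|\,\|h_n-h_{n,L}\| .
\]
For locally Riemann integrable $\widehat v_\infty$, the right side tends to zero
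as $L\to\infty$ by Lemma \ref{lem:limit}. \qed

\subsection{Proof of Proposition \ref{prop}}

We use a short-time argument in the spirit of \cite[Proposition 1.3]{MP}. For
$0<|p|\le1$, the set $\{l:|l-p|\le k_F<|l|\}$ contains a segment of length $|p|$
on every line parallel to $p$ within distance $k_F/2$ of the origin. Its volume is
thus $\gtrsim|p|k_F^{d-1}$, and on it $\omega(l,l-p)=2l\cdot p+1\lesssim k_F$.
Therefore
\[
\lambda^2\big(W_{k_F}(0)+W_{k_F}(|y|)\big)
\gtrsim\int_{|p|\le1}|p|\big(1+\cos(p\cdot y)\big)\,\D p\gtrsim1 .
\]
The last step holds because the integral is continuous and positive in $y$ and has
a positive limit as $|y|\to\infty$. Moreover $\lambda^2|W_{k_F}|\lesssim1$ by
Lemmas \ref{lem:limit} and \ref{lem:sums}. Writing
$U=\lambda^2(W_{k_F}(0)+W_{k_F}(|y_1-y_2|))$, we have
\[
h_2-\widetilde h_2=(\beta-2)U+\beta\lambda^2W_{k_F}(0),\qquad h_2-h_2^0=-2U .
\]
As $\beta>2$, in both cases $D=h_2-h'$ is a function of constant sign with
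$c_1\le|D|\le C_1$, where $c_1,C_1>0$ do not depend on $k_F$ or $L$. Let
$\xi(t)=e^{-ih_2t}\xi_0$ and $\eta(t)=e^{-ih't}\xi_0$. Since
$\|\xi(s)-\eta(s)\|\le C_1s$ for $s\ge0$,
\[
\|\xi(t)-\eta(t)\|\ge|\langle\eta(t),\xi(t)\rangle-1|
=\Big|\int_0^t\langle\eta(s),D\xi(s)\rangle\,\D s\Big|
\ge c_1t-\tfrac12C_1^2t^2 .
\]
Theorem \ref{thm} and the triangle inequality give the claim with $c_0=c_1/2$ and
$t_0=c_1/C_1^2$. \qed

\subsection{Proof of Lemma \ref{lem:limit}}

For a function $F(l,k)$ on $\mathbb R^{2d}$, let $F_L$ be the step function that
equals $F(l,k)$ on the cube of side $2\pi/L$ centered at
$(l,k)\in\Lambda^*\times\Lambda^*$. Suppose that $F$ is continuous almost
everywhere, vanishes for $|k|>k_F$, and is $O(\jb l^{-6})$. Then dominated
convergence gives
\begin{equation}\label{riemann}
\lim_{L\to\infty}\|F_L-F\|_{L^1}=0 .
\end{equation}
This applies to
$F(l,k)=\mathbf 1(|k|\le k_F<|l|)\,|\widehat v_\infty(l-k)|^2/\omega(l,k)$.
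Integrating over each cube, we find
\[
(2\pi)^{-2d}\iint F_L(l,k)e^{i(l-k)y}\,\D l\,\D k=\sigma(y/L)\,W_{k_F,L}(y),
\qquad\sigma(u)=\prod_{\nu=1}^d\Big(\frac{\sin\pi u_\nu}{\pi u_\nu}\Big)^2 .
\]
For $y\in[-L/2,L/2)^d$ we have $(2/\pi)^{2d}\le\sigma(y/L)\le1$, and so
\[
(2/\pi)^{2d}\big|W_{k_F,L}(y)-W_{k_F}(|y|)\big|
\le\|F_L-F\|_{L^1}+\big(1-\sigma(y/L)\big)\big|W_{k_F}(|y|)\big| .
\]
The last term tends to zero uniformly in $y$. For $|y|\le\sqrt L$ this follows
from $\sigma(u)\to1$ as $u\to0$, and for $|y|>\sqrt L$ from the Riemann--Lebesgue
lemma. \qed

\section*{Appendix A}

\noindent\textbf{Proof of Lemma \ref{lem:sums}.}
Both summands are at most $\jb{l-k}^{-6}$, so by \eqref{riemann} it suffices to
bound the corresponding integrals. With $p=l-k$ we have $\omega(l,k)=2l\cdot p+1$.
Up to the factor $(2\pi)^{-2d}$, the integrals are
$\int\jb p^{-4}I_1(p)\,\D p$ and $\int\jb p^{-2}I_2(p)\,\D p$, where
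\[
I_m(p)=\lambda^2\int_{|l-p|\le k_F<|l|}\frac{\D l}{(2l\cdot p+1)^m}.
\]
The segment from $l-p$ to $l$ leaves the Fermi ball at a point $k_F\theta$ with
$|\theta|=1$ and $\theta\cdot p\ge0$. Thus $l=k_F\theta+\tau p$ for some
$\tau\in(0,1]$, and $l\cdot p\ge k_F\,\theta\cdot p$. The map
$(\theta,\tau)\mapsto l$ has Jacobian $k_F^{d-1}\theta\cdot p$. Since
$\lambda^2k_F^{d-1}=k_F$,
\begin{equation}\label{lune}
I_m(p)\le\int_{\theta\cdot p\ge0}
\frac{k_F\,\theta\cdot p}{(2k_F\,\theta\cdot p+1)^m}\,\D\theta
\le\int_{\theta\cdot p\ge0}\frac{\D\theta}{(1+k_F\,\theta\cdot p)^{m-1}} .
\end{equation}
In particular $I_1\lesssim1$, which proves the first bound because $\jb p^{-4}$ is
integrable.

For $m=2$, write $\theta\cdot p=|p|\sin\phi$ and use $\sin\phi\ge2\phi/\pi$ on
$[0,\pi/2]$. Then \eqref{lune} gives
\[
I_2(p)\lesssim\int_0^{\pi/2}\frac{(\cos\phi)^{d-2}\,\D\phi}{1+k_F|p|\sin\phi}
\lesssim\frac{\ln(1+k_F|p|)}{k_F|p|}.
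\]
We use this for $|p|\le k_F$. For $|p|>k_F$ we use $\omega\ge\jb p^2$, which gives
$I_2(p)\le\jb p^{-2}I_1(p)\lesssim\jb p^{-2}$. Altogether,
\[
\int\frac{I_2(p)}{\jb p^2}\,\D p
\lesssim\frac{\ln k_F}{k_F}\int_0^{k_F}\frac{r^{d-2}\,\D r}{1+r^2}
+\int_{k_F}^\infty r^{d-5}\,\D r
\lesssim\frac{(\ln k_F)^{d-1}}{k_F},
\]
which is the second bound. \qed
\medskip

\noindent\textbf{Proof of Lemma \ref{lem:hardy}.}
We use the classical weighted Schur test. Replacing $f$ by $e^{-ikx}f$, we may
assume $k=0$. For $1<a<3$ and $p\in\Lambda^*$,
\begin{equation}\label{conv}
L^{-d}\sum_{q\in\Lambda^*}\frac1{\jb{p-q}^2\jb q^a}
\lesssim\int_{\mathbb R^3}\frac{\D q}{\jb{p-q}^2\jb q^a}\le C_a\jb p^{1-a}.
\end{equation}
The first inequality holds because $L\ge1$ and a bounded shift changes $\jb\cdot$
by a bounded factor. For $d=2$ we regard $p$ as a point of $\mathbb R^2\times\{0\}$
and compare the sum with the integral over $\mathbb R^2\times[0,1]$. For the second
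inequality, note that the integral is bounded for $|p|\le1$. For $|p|>1$ it is at
most $\int_{\mathbb R^3}|p-q|^{-2}|q|^{-a}\D q$, which by scaling is a finite
multiple of $|p|^{1-a}$.

Now $\langle\varphi_p,v_Lf\rangle=L^{-d}\sum_q\widehat v_\infty(p-q)f_q$. The
Cauchy--Schwarz inequality and \eqref{conv} with $a=5/2$ give
\[
|\langle\varphi_p,v_Lf\rangle|^2
\lesssim\jb p^{-3/2}\,L^{-d}\sum_q\frac{\jb q^{5/2}|f_q|^2}{\jb{p-q}^2}.
\]
Summing over $p$ by \eqref{conv} with $a=3/2$, we obtain
$\|v_Lf\|^2\lesssim\sum_q\jb q^2|f_q|^2$. \qed

\begin{thebibliography}{9}

\bibitem{CMMP} E.~C\'ardenas, J.~K.~Miller, D.~Mitrouskas and N.~Pavlovi\'c.
Emergence of fermion-mediated interactions in Bose-Fermi mixtures.
arXiv:2502.18678 (2025).

\bibitem{CK} F.~Coester and H.~K\"ummel.
Short-range correlations in nuclear wave functions.
\emph{Nucl. Phys.} 17, 477--485 (1960).

\bibitem{DeSalvo} B.~J.~DeSalvo, K.~Patel, G.~Cai and C.~Chin.
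Observation of fermion-mediated interactions between bosonic atoms.
\emph{Nature} 568, 61--64 (2019).

\bibitem{HP} D.~V.~Hoang and P.~Pickl.
Effective polaron dynamics of an impurity particle interacting with a Fermi gas.
arXiv:2406.08028 (2024).

\bibitem{JMPP} M.~Jeblick, D.~Mitrouskas, S.~Petrat and P.~Pickl.
Free time evolution of a tracer particle coupled to a Fermi gas in the
high-density limit. \emph{Commun. Math. Phys.} 356, 143--187 (2017).

\bibitem{JMP} M.~Jeblick, D.~Mitrouskas and P.~Pickl.
Effective dynamics of two tracer particles coupled to a Fermi gas in the
high-density limit. In \emph{Macroscopic Limits of Quantum Systems},
Springer (2018).

\bibitem{MP} D.~Mitrouskas and P.~Pickl.
Effective pair interaction between impurity particles induced by a dense Fermi gas.
arXiv:2105.02841 (2021).

\bibitem{Teufel} S.~Teufel.
\emph{Adiabatic Perturbation Theory in Quantum Dynamics}.
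Lecture Notes in Mathematics 1821, Springer (2003).

\bibitem{Thouless} D.~J.~Thouless.
Stability conditions and nuclear rotations in the Hartree-Fock theory.
\emph{Nucl. Phys.} 21, 225--232 (1960).

\end{thebibliography}

\end{document}
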